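\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bit}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\snum}{\mathbf{s}}
\newcommand{\knum}{\mathbf{k}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title{Simple and Optimal Document Exchange with Asymmetric Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In asymmetric document exchange, Bob wants to learn Alice's $n$-bit string. His own string
differs from hers only inside disjoint sets $S_1,\dots,S_t$, and in at most $k_i$ positions of
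$S_i$. Alice knows the sizes of the sets and the bounds $k_i$, but not the sets. Cheng and Li
(SODA'21) gave a randomized one round protocol that runs in almost linear time and whose
communication is within a factor $O(\min\{t^2,(\log\log n)^2\})$ of the optimum.

We give a short, self-contained proof of their theorem, which also reduces this factor to a
constant. The protocol repeats one step, a majority vote over random parity checks. Its analysis
consists of one union bound and Cauchy's condensation inequality.
\end{abstract}

\section{Introduction}

Document exchange \cite{Orl91,CPSV00} asks how few bits Alice must send so that Bob, who holds a
string $y$ close to her string $x$, can recover $x$. It is a worst case form of the
Slepian--Wolf problem \cite{SW73}. When the strings have length $n$ and Hamming distance at most
$k\le n/2$, the answer is $\Theta(k\log(n/k))$, and the checksum of a good error correcting code
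attains it.

Cheng and Li \cite{CL21} considered a Bob who also knows something about where the differences
lie. They showed that an efficient protocol can exploit this knowledge although Alice does not
share it. Their proof applies expander decoding in several phases and loses a factor that grows
with the number of phases. This paper addresses the following question.

\medskip
\noindent\textbf{Question:} \emph{Is there a direct way to use Bob's knowledge, without losing
more than a constant factor?}

\subsection{The Model of Asymmetric Information}

The model is that of \cite{CL21}. The public parameters are $n$ and two integer vectors
$\snum=(s_1,\dots,s_t)$ and $\knum=(k_1,\dots,k_t)$ with $1\le k_i\le s_i$, indexed so that $k_t$
is the smallest $k_i$. We write $k=\sum_i k_i$ and $s=\sum_i s_i\le n$.

\begin{definition}[$(\snum,\knum,t)$ asymmetric document exchange (DE)]
Alice's input is $x\in\bit^n$. Bob's input is $y\in\bit^n$ together with disjoint sets
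$S_1,\dots,S_t\subseteq[n]$ of sizes $s_1,\dots,s_t$. The strings agree outside
$S=\bigcup_i S_i$ and differ in at most $k_i$ positions of each $S_i$. In a one round protocol,
Alice sends a single message and Bob must output $x$.
\end{definition}

\begin{definition}[$(\snum,\knum,t)$ asymmetric error correcting code (ECC)]
Alice encodes $m$ bits into $n$ bits. The channel flips at most $k_i$ bits in each $S_i$ and none
outside $S$, where the sets are as above and are known only to Bob. Bob must output the $m$ bits.
\end{definition}

The parties share random bits. The inputs, the sets and the channel errors are arbitrary, but are
chosen independently of these bits. The benchmark is the logarithm of the number of possible error
patterns,
\[
\ent=\ent(\snum,\knum)=\sum_{i=1}^t\log\sum_{j=0}^{k_i}\binom{s_i}{j}.
\]
A DE protocol that succeeds with probability at least $1/2$ needs $\ent-1$ bits
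\cite[Theorem~1.4]{CL21}.

\paragraph{Related previous works.}
Let $\chi$ be the number of intervals $[2^{10^{j-1}},2^{10^j})$, $j\ge1$, that contain one of the
ratios $s_i/k_i$. The main theorem of Cheng and Li \cite[Theorem~1.5]{CL21} assumes $s_i\ge2k_i$
for all $i$, so that $\chi\ge1$. It gives a one round protocol with communication $O(\chi^2\ent)$,
error probability $2^{-\Omega(k_t)}+1/\poly(s)$ and running time $\widetilde O(n)$. We know of no
other proof of this theorem.

Belazzougui and Zhang \cite{BZ16} had treated the case $t=1$, with suboptimal communication.
Recently Liu, Xu, Yang and Zhou \cite{LXYZ26} studied a case with two sets, one of which may be
entirely corrupted. Their recursive sketch pays for the size of that set with leading coefficient
one, which is finer than the constant factor sought here. Andoni, Ghaderi, Hsu, Rubenstein and
Weinstein \cite{AGHRW17} encode a subset of $[n]$ when only the decoder has a prior on its
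elements. Their scheme runs in polynomial time and loses a factor $O(\log\log n)$. Their encoder
knows only a total budget, and has no analogue of $\snum$ and $\knum$.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Fix an integer constant $c\ge1$. Every $(\snum,\knum,t)$ asymmetric DE problem has a randomized one
round protocol with communication complexity $O(\ent(\snum,\knum))$ and error probability at most
$\max\{2^{-ck_t},s^{-c}\}$. Both parties run in time $\widetilde O(n)$.
\end{theorem}

This contains the main theorem of \cite{CL21}, and removes both the factor $\chi^2$ and the
hypothesis $s_i\ge2k_i$. The communication is optimal up to a constant factor, which answers in
this sense the first part of Question~1 of \cite{CL21}. Their reduction from codes to document
exchange then improves \cite[Theorem~1.9]{CL21} in the same way.

\begin{corollary}\label{cor:ecc}
Fix an integer constant $c\ge1$. For all $(\snum,\knum,t)$ there is a randomized asymmetric ECC with
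message length $n-O(\ent(\snum,\knum))$, error probability at most $\max\{2^{-ck_t},s^{-c}\}$, and
encoding and decoding time $\widetilde O(n)$.
\end{corollary}

The results of \cite{CL21} on edit distance are separate, and we do not treat them.

\subsection{Technique Overview}

\paragraph{One vote.}
Suppose that at most $4u$ errors remain. Alice hashes the positions into $O(u)$ buckets, $d$ times
independently, and sends the parity of each bucket. Bob chooses a set $A$ and flips the positions
of $A$ for which most parities disagree with his own. Once $d$ is about $\log(|A|/u)$, it is likely
that fewer than $u$ errors are left in $A$. Alice needs a bound on $|A|$, but not $A$ itself.

\paragraph{The protocol for arbitrary $t$.}
We vote once for each power of two $u\le k$, in decreasing order. Each time, Bob takes the densest
sets $S_i$, as many as are needed to leave out fewer than $u$ errors. Fewer than $2u$ errors then
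remain in total, so $u$ can be halved. Later votes involve sparser sets and need more hash
functions, but they need fewer buckets. To add up the cost, rank the $k$ permitted errors from the
sparsest set to the densest. Vote $u$ is paid for by the errors with ranks in $(u/2,u]$, so no
error pays twice.

In \cite{CL21} the sets are processed in order of $k_i$. Each of up to $t$ phases is charged
$O(t\ent)$ bits, and sets of similar density are merged beforehand to replace $t$ by $\chi$. That
proof also needs expansion for whole families of sets, a potential argument for sequential bit
flipping, and a separate final phase. None of these steps is needed here.

\paragraph{Origin of the ideas.}
Flipping bits only inside a growing set known to Bob, with new parity checks in each phase, is from
\cite{CL21}, which builds on expander codes \cite{SS96}. Decoding the likely positions first
appears in \cite{AGHRW17}. The vote is a binary form of the median estimate of Count Sketch
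\cite{CCF02}, and halving the number of errors with fresh hash functions is the scheme of Gilbert,
Li, Porat and Strauss \cite{GLPS10}. The collision count in Lemma~\ref{lem:vote} follows Porat and
Strauss \cite[Section~3.1]{PS12}, and we prove it in full. Our contribution is the schedule
\eqref{eq:schedule}, which lets this one step handle all the sets at total cost $O(\ent)$.

\section{Discussion and Open Problems}

We have not tried to optimize constants. Three questions remain.

\begin{description}
\item[Question 1:] Can an efficient protocol use only $(1+o(1))\ent$ bits?
\item[Question 2:] Can an efficient protocol with $O(\ent)$ bits have error $2^{-\Omega(\ent)}$?
Remark~\ref{rem:error} comes within a logarithmic factor in the exponent.
\item[Question 3:] Our schedule depends on $\snum$ and $\knum$. Does Theorem~\ref{thm:main} have an
equally simple analogue when Alice knows only $n$ and $\ent$?
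\end{description}

\section*{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:key} and~\ref{sec:protocol} prove
Theorem~\ref{thm:main}, and Section~\ref{sec:ecc} derives Corollary~\ref{cor:ecc}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. Bob keeps a working copy $\tilde x$ of Alice's string, and an
\emph{error} is a position where $\tilde x$ and $x$ currently differ. We use the standard bounds
$\binom{a}{u}\le(ea/u)^u$ and $k!\ge(k/e)^k$. The sum $\sum_{j\le k_i}\binom{s_i}{j}$ is at least
$2^{k_i}$, and it is also at least $\binom{s_i}{k_i}\ge(s_i/k_i)^{k_i}$. Hence
\begin{equation}\label{eq:H}
\ent\ge k\qquad\text{and}\qquad \ent\ge\sum_{i=1}^t k_i\log\frac{s_i}{k_i}.
\end{equation}

The next result is used only for Corollary~\ref{cor:ecc}.

\begin{theorem}[\cite{Spi96}]\label{thm:spielman}
There is a constant $\alpha>0$ such that for every $M$ there is a binary code with message length
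$M$ and block length $O(M)$ that can be encoded, and decoded from any $\alpha M$ bit flips, in time
$\widetilde O(M)$.
\end{theorem}

\section{Document Exchange and Error Correcting Codes in the General Setting}

\subsection{Key component}\label{sec:key}

\begin{construction}[A $(u,d)$-vote on a set $A$]\label{con:vote}
The parties share independent, uniformly random functions $h_1,\dots,h_d:[n]\to[2^{11}u]$.

\emph{Alice:} for every $a\in[d]$ and $b\in[2^{11}u]$, send the parity check
$\bigoplus_{j:\,h_a(j)=b}x_j$.

\emph{Bob:} call the check $(a,b)$ unsatisfied if it has different values on $\tilde x$ and $x$.
Simultaneously flip $\tilde x_j$ for all $j\in A$ such that more than half of the $d$ checks
$(a,h_a(j))$ are unsatisfied.
\end{construction}

Alice sends $2^{11}ud$ bits, and they do not depend on $A$ or $\tilde x$.

\begin{lemma}\label{lem:vote}
Fix $A\subseteq[n]$ and strings $x,\tilde x$ at distance at most $4u$. The probability that $A$
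contains at least $u$ errors after a $(u,d)$-vote on $A$ is at most $\binom{|A|}{u}2^{-du}$.
\end{lemma}

\begin{proof}
Let $E$ be the set of errors before the vote, and fix $T\subseteq A$ with $|T|=u$. By a union
bound, it suffices to show that with probability at most $2^{-du}$ all positions of $T$ are errors
after the vote.

Call a pair $(a,j)\in[d]\times T$ \emph{colliding} if $h_a(j)=h_a(j')$ for some other
$j'\in E\cup T$. If $(a,j)$ is not colliding, then the check $(a,h_a(j))$ is unsatisfied exactly
when $j\in E$. So $j$ ends up correct unless it lies in at least $d/2$ colliding pairs. The event
in question therefore requires at least $du/2$ colliding pairs.

Reveal the hash values of $E\setminus T$ first, and then those of $T$ one at a time. Call
$(a,j)\in[d]\times T$ a \emph{repeat} if $h_a(j)$ equals a previously revealed value of $h_a$.
Consider a bucket of $h_a$ that receives at least two positions of $E\cup T$. If one of them is
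outside $T$, then all its positions from $T$ are repeats. Otherwise all but the first are. So at
least half of the colliding pairs are repeats, and the event requires at least $du/4$ repeats.

Whatever has been revealed so far, the next pair is a repeat with probability at most
$|E\cup T|/(2^{11}u)\le5/2^{11}<2^{-8}$. Thus a given set of at least $du/4$ pairs consists of
repeats with probability at most $2^{-2du}$. There are at most $2^{du}$ such sets, and the bound
$2^{-du}$ follows.
\end{proof}

\subsection{The protocol}\label{sec:protocol}

List each ratio $s_i/k_i$ exactly $k_i$ times, and sort the list as
$\rho_1\ge\rho_2\ge\dots\ge\rho_k\ge1$. For $u\in[k]$ put
\begin{equation}\label{eq:schedule}
\ell_u=\Bigl\lceil\log\frac{4k\rho_u}{u}\Bigr\rceil,
\qquad
A_u=\bigcup_{i:\ s_i/k_i\le\rho_u}S_i .
\end{equation}
Both parties know $\ell_u$, and Bob knows $A_u$. The sets $A_u$ have three properties.
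\begin{enumerate}[label=(\roman*)]
\item $|A_u|\le k\rho_u$, because $s_i\le k_i\rho_u$ for each set in the union.
\item $x$ and $y$ differ in at most $u-1$ positions outside $A_u$, because the $k_i$ of the omitted
sets add up to the number of list entries strictly larger than $\rho_u$.
\item $A_u$ can only grow as $u$ decreases. Moreover $A_u=S$ for $u\le k_t$, because the largest
ratio is listed at least $k_t$ times.
\end{enumerate}

\begin{construction}[Protocol for $(\snum,\knum,t)$ DE]\label{con:protocol}
Let $U$ be the set of powers of two in $[k]$, including $1$. For each $u\in U$, \emph{stage $u$} is
a $(u,(c+1)\ell_u)$-vote on $A_u$, with its own independent hash functions.

\emph{Alice:} send the parity checks of all stages in one message.

\emph{Bob:} set $\tilde x=y$, perform the stages in decreasing order of $u$, and output $\tilde x$.
\end{construction}

\begin{lemma}\label{lem:cc}
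Alice sends $O(\ent)$ bits.
\end{lemma}

\begin{proof}
She sends $2^{11}(c+1)\sum_{u\in U}u\ell_u$ bits. The sequence $\ell_u$ is nonincreasing, so
$u\ell_u\le2\sum_{u/2<v\le u}\ell_v$. These ranges of $v$ are disjoint for $u\in U$ (this is Cauchy
condensation). With \eqref{eq:H} and $\log(k^k/k!)\le k\log e$ we get
\[
\sum_{u\in U}u\ell_u\le2\sum_{v=1}^k\ell_v
\le2\Bigl(3k+\sum_{i=1}^tk_i\log\frac{s_i}{k_i}+\log\frac{k^k}{k!}\Bigr)\le12\,\ent. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:correct}
Bob outputs $x$ except with probability at most $2^{-c\mu}$, where $\mu=\min\{k_t,\log s\}$.
\end{lemma}

\begin{proof}
Say that stage $u$ \emph{succeeds} if it leaves at most $u-1$ errors in $A_u$. By (iii), Bob has
not yet changed any position outside $A_u$. So by (ii), a successful stage $u$ leaves at most
$2u-2$ errors in total. In particular, if stage $1$ succeeds then $\tilde x=x$.

Fix the hash functions of the stages before stage $u$, and suppose that these stages succeeded.
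Then stage $u$ starts with at most $4u$ errors: there are at most $k<2u$ if it is the first stage,
and otherwise at most $4u-2$ are left by stage $2u$. Its hash functions are fresh, so by
Lemma~\ref{lem:vote} and (i) it fails with probability at most
\begin{equation}\label{eq:fail}
\binom{|A_u|}{u}2^{-(c+1)u\ell_u}
\le\Bigl(\frac{4k\rho_u}{u}\Bigr)^u2^{-(c+1)u\ell_u}\le2^{-cu\ell_u}.
\end{equation}

We claim that $u\ell_u\ge u+\mu$. If $u>k_t$, this holds because $\ell_u\ge2$. If $u\le k_t$, then
$k\rho_u\ge s$ by (i) and (iii), and so
\[
2^{u\ell_u}\ge(4s/u)^u\ge4^u\,s/u\ge2^us .
\]
Summing \eqref{eq:fail} over the choice of the first stage to fail bounds the error probability by
$\sum_{u\ge1}2^{-c(u+\mu)}\le2^{-c\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:cc} and~\ref{lem:correct} give the communication and the error probability, since
$2^{-c\mu}=\max\{2^{-ck_t},s^{-c}\}$. The schedule is found by sorting $k\le n$ ratios. There are
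$O(\log n)$ stages, each with $O(\log n)$ hash functions. For one hash function, computing the
parities and counting the votes takes $O(n)$ operations on $O(\log n)$-bit words. The total is
$O(n\log^2n)$ such operations.
\end{proof}

\begin{remark}\label{rem:error}
The error can be made at most $2^{-\lambda}$ for any integer $\lambda\ge1$, by adding
$\lfloor\lambda/u\rfloor$ hash functions to stage $u$. Since $\ell_u\ge2$, the bound
\eqref{eq:fail} then becomes at most $2^{-2u-(\lambda-u)}=2^{-u-\lambda}$, and these terms sum to at
most $2^{-\lambda}$. Only stages with $u\le\lambda$ change, so the extra cost is
$O(\lambda\log(2\lambda))$ bits and $O(n\lambda)$ operations. In particular, $O(\ent)$ bits and
polynomial time suffice for error $2^{-\ent/\log(2\ent)}$.
\end{remark}

\subsection{From DE to stochastic coding}\label{sec:ecc}

For completeness we include the reduction of Cheng and Li \cite{CL21}.

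\begin{proof}[Proof of Corollary~\ref{cor:ecc}]
Pad Alice's message in Construction~\ref{con:protocol} to a length $M=O(\ent)$ with
$\alpha M\ge k$, which is possible by \eqref{eq:H}. Let $C$ be the code of
Theorem~\ref{thm:spielman} for this $M$, and let $r=O(\ent)$ be its block length. If $r\ge n$, the
claim holds with the empty message. Otherwise encode $w\in\bit^{n-r}$ as $w\circ C(z)$, where $z$
is Alice's padded message on input $x=w\circ0^r$.

The channel flips at most $k$ bits, so Bob recovers $z$ from the last $r$ received bits. He then
replaces these bits by zeros. The resulting string $y$ agrees with $x$ outside $S$, differs from it
in at most $k_i$ positions of each $S_i$, and does not depend on the shared randomness. By
Theorem~\ref{thm:main} he recovers $x$, and hence $w$, with the stated probability and running time.
\end{proof}

\end{document}
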